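\documentclass[12pt, a4paper]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\Wr{\mathbin{\mathrm{wr}}}
\newcommand\cM{\mathcal{M}}
\newcommand\cC{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Covering number of symmetric groups]{A short proof of Swartz's formula for the covering number of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covering number $\sigma(G)$ is the least number of proper subgroups whose union is the group $G$. For $n\ge 18$ divisible by $6$, Swartz computed $\sigma(S_n)$ and showed that only one cover by maximal subgroups has this size. We give a short proof that treats all these degrees together. It uses no computer calculation, no list of primitive groups, and no consequence of the classification of finite simple groups.
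\end{abstract}

\maketitle

\section{Introduction}

A \emph{cover} of a finite noncyclic group $G$ is a family of proper subgroups with union $G$. The least size of a cover is the \emph{covering number} $\sigma(G)$, and a cover of that size is \emph{minimal}. Enlarging the members of a minimal cover gives a minimal cover by maximal subgroups.

This invariant was introduced by Cohn \cite{C}, and Tomkinson \cite{T} determined it for solvable groups. Mar\'oti \cite{M} proved that $\sigma(S_n)=2^{n-1}$ for odd $n\ge3$ other than $9$, and that $\sigma(S_n)$ is asymptotic to $\frac12\binom{n}{n/2}$ for even $n$. The degrees $8$, $9$, $10$ and $12$ were settled by Kappe, Nikolova-Popova and Swartz \cite{KNS}, and degree $14$ by Oppenheim and Swartz \cite{OS}. Our subject is the following theorem of Swartz \cite{S}.

\begin{thm}\label{thm:main}
If $n\ge24$ is divisible by $6$, then
\[
\sigma(S_n)=\frac12\binom{n}{n/2}+\sum_{i=0}^{n/3-1}\binom ni .
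\]
Also
\[
\sigma(S_{18})=\frac12\binom{18}{9}+\sum_{0\le i\le5,\ i\ne2}\binom{18}{i}=36773 .
\]
In each of these degrees, exactly one minimal cover consists of maximal subgroups.
\end{thm}

One version of \cite{S} prints the value of the second sum as $36772$. This is a slip in the addition; the correct value is quoted in \cite{AG}.

Swartz attaches a number $d(M)$ to each maximal subgroup $M$ outside his cover, and the work lies in showing that $d(M)<1$. For $n=18$ and $n=24$ he evaluates $d$ on each class in the list of maximal subgroups. For $n\ge30$ he uses five lemmas on intransitive subgroups, separate estimates for transitive subgroups when $n\le102$ and when $n\ge108$, and a bound from \cite{M2} that depends on the classification of finite simple groups. Almeida and Garonzi \cite{AG} extend the theorem to other groups using these estimates, and Fumagalli, Garonzi and Gheri \cite{FGG} adapt the method to alternating groups. We know of no other proof.

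The cover, the function $d$, and the idea of testing covers on permutations with at most three cycles are all taken from \cite{S}. We change the test permutations and the estimates. For intransitive $M$ we do not ask which test permutations lie in $M$, since a single geometric series bounds the contribution of all of them. For transitive $M$ we compare the index of $M$ with the single threshold $2^{7n/6}$. Apart from textbook facts, we quote only two nineteenth-century theorems, of Bochert and of Jordan, and the second is needed only for $n=18$.

Throughout, $n\ge18$ is divisible by $6$, and
\[
m=n/3,\qquad h=n/2,\qquad T=2^{7n/6}.
\]
Thus $m$ is even and $m\ge6$. Fixed points count as cycles of length $1$, and the \emph{type} of a permutation is the list of its cycle lengths, in any order. A \emph{bisection} is a partition of $\{1,\dots,n\}$ into two sets of size $h$.

Section \ref{sect:sub} bounds the indices of transitive subgroups, and Section \ref{sect:crit} gives the criterion for minimality. The cover and the test permutations are described in Section \ref{sect:cover}, and the criterion is verified in Section \ref{sect:out}.

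\section{Maximal subgroups of symmetric groups}\label{sect:sub}

The following subgroups of $S_n$ are maximal: $A_n$; the stabilizer of a set of size $j$, where $1\le j<h$; and the stabilizer $S_{n/\ell}\Wr S_\ell$ of a partition into $\ell$ blocks of equal size, where $2\le\ell\le h$. Any other maximal subgroup is primitive and does not contain $A_n$.

\begin{thm}[{Bochert; see \cite[Theorem 14.2]{W}}]\label{thm:bochert}
A primitive subgroup of $S_n$ not containing $A_n$ has index at least $\lfloor (n+1)/2\rfloor!$.
\end{thm}

\begin{thm}[{Jordan; see \cite[Theorem 13.8]{W}}]\label{thm:jordan}
A primitive subgroup of $S_n$ containing a cycle of length $c$, where $1<c<n$, is $(n-c+1)$-transitive.
\end{thm}

The second theorem is often credited to Marggraff; see \cite[Section 3]{J} for its history and for references to proofs. The next lemma explains the choice of $T$.

\begin{lem}\label{lem:num}
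The numbers $h\binom nh$ and $\frac12m^3\binom nm$ are less than $T$. The numbers $n!/(6\,m!^3)$ and $n!/(2^h\,h!)$ are greater than $T$, and so is $h!$ if $n\ge24$.
\end{lem}

\begin{proof}
For $n=18$ we have $T=2097152$, and the first four numbers are $437580$, $2004912$, $2858856$ and $34459425$. For $n=24$ we have $h!=479001600>2^{28}=T$.

Now replace $n$ by $n+6$, which multiplies $T$ by $128$. Then $h$ increases by $3$ and $m$ by $2$, so each grows by a factor of at most $4/3$. Since
\[
\binom{2k+2}{k+1}<4\binom{2k}{k}\quad\text{and}\quad
\binom{3k+3}{k+1}=3\cdot\frac{3k+1}{2k+1}\cdot\frac{3k+2}{2k+2}\binom{3k}{k}<\frac{27}{4}\binom{3k}{k},
\]
the first two numbers grow by factors less than $\frac43\cdot4^3<86$ and $(\frac43)^3(\frac{27}4)^2=108$. The other three are multiplied by
\[
\frac{(n+1)\cdots(n+6)}{(m+1)^3(m+2)^3}>\Bigl(\frac52\Bigr)^6,\qquad (n+1)(n+3)(n+5),\qquad (h+1)(h+2)(h+3),
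\]
all of which exceed $128$.
\end{proof}

\begin{lem}\label{lem:index}
Let $M\ne A_n$ be a transitive maximal subgroup of $S_n$ that is not the stabilizer of a bisection. Then $|S_n:M|>T$, unless $n=18$ and $M$ is primitive.
\end{lem}

\begin{proof}
For primitive $M$, combine Theorem \ref{thm:bochert} with Lemma \ref{lem:num}. Otherwise $M=S_{n/\ell}\Wr S_\ell$ with $3\le\ell\le h$. Then $\log|M|=F(\ell)$, where
\[
F(x)=x\,\varphi(n/x)+\varphi(x),\qquad \varphi(x)=\log\Gamma(x+1).
\]
As $\varphi$ is convex, $F''(x)=n^2x^{-3}\varphi''(n/x)+\varphi''(x)\ge0$ for $x>0$. So the maximum of $F$ on $[3,h]$ is attained at an endpoint, and $|M|\le\max\{6\,m!^3,\ 2^h\,h!\}$. Now apply Lemma \ref{lem:num}.
\end{proof}

A similar reduction to endpoints is applied to a Stirling estimate in \cite[Section 2]{FGG}.

\section{A criterion for minimality}\label{sect:crit}

Let $\cC=\bigcup_{i\in I}\cM_i$ be a cover of a finite group $G$, where the $\cM_i$ are distinct conjugacy classes of maximal subgroups. Suppose that for each $i\in I$ we have a \emph{test element} $g_i$: an element that lies in a member of $\cM_i$ and in no other member of $\cC$. The conjugacy classes $\Pi_i$ of the $g_i$ are then disjoint. Give each element of $\Pi_i$ the weight $|\cM_i|/|\Pi_i|$, and give all remaining elements the weight $0$. The total weight of a subgroup $H$ is
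\[
d(H)=\sum_{i\in I}|\cM_i|\,\frac{|H\cap\Pi_i|}{|\Pi_i|}.
\]
This is Swartz's function $d$. The next lemma is \cite[Lemma 3.1]{S}, which we prove by the usual weighting argument for covering problems.

\begin{lem}\label{lem:crit}
If $d(M)<1$ for every maximal subgroup $M\notin\cC$, then $\sigma(G)=|\cC|$, and no other minimal cover consists of maximal subgroups.
\end{lem}

\begin{proof}
The members of $\cM_i$ divide $\Pi_i$ into equal parts and miss the other test classes, so every member of $\cC$ has weight $1$. If $\mathcal B$ is any cover by maximal subgroups, then
\[
|\cC|=d(G)\le\sum_{M\in\mathcal B}d(M)\le|\mathcal B|.
\]
Equality forces $\mathcal B\subseteq\cC$, and hence $\mathcal B=\cC$.
\end{proof}

We use two ways of estimating $d$. The first is essentially \cite[Lemma 3.2]{S}; the second is related to the count in \cite[Lemma 4]{B} and \cite[Section 2]{FGG}.

\begin{lem}\label{lem:d}
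Suppose that $H\le G$ has $N$ conjugates, of which $f_i$ contain $g_i$. Then
\[
\textup{(a)}\ \ d(H)=\frac1N\sum_{i\in I}f_i\,|\cM_i|,\qquad\quad
\textup{(b)}\ \ d(H)\le\frac{\max_{i\in I}|\cM_i|\,|C_G(g_i)|}{|G:H|}.
\]
\end{lem}

\begin{proof}
Counting incidences between $\Pi_i$ and the conjugates of $H$ gives $N|H\cap\Pi_i|=f_i|\Pi_i|$, which proves (a). For (b), each of the $|H|$ elements of $H$ has weight $0$ or $|\cM_i|\,|C_G(g_i)|/|G|$ for some $i$.
\end{proof}

\section{The cover and its test elements}\label{sect:cover}

Put $J=\{0,1,\dots,m-1\}$ if $n\ge24$, and $J=\{0,1,3,4,5\}$ if $n=18$. Let $\cM_{-1}$ consist of the stabilizers of bisections, let $\cM_0=\{A_n\}$, and for nonzero $i\in J$ let $\cM_i$ consist of the stabilizers of $i$-sets. Put $I=J\cup\{-1\}$ and $\cC=\bigcup_{i\in I}\cM_i$. We have $|\cM_{-1}|=\frac12\binom nh$ and $|\cM_i|=\binom ni$ for $i\in J$, so $|\cC|$ is the number in Theorem \ref{thm:main}.

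Note that a permutation interchanges the halves of some bisection if and only if all its cycles have even length. It therefore lies in a member of $\cM_{-1}$ if and only if all its cycles have even length or it has an invariant $h$-set.

\begin{lem}\label{lem:cover}
The family $\cC$ is a cover of $S_n$.
\end{lem}

\begin{proof}
Let $g$ be an odd permutation that preserves no bisection. Then $g$ has a cycle of odd length. Since $n$ is even, it has at least two such cycles, and its total number of cycles is odd. So $g$ has at least three cycles, and they do not all have the even length $m$. The shortest thus has length less than $m$, which proves the lemma for $n\ge24$.

Let $n=18$, and suppose that $g$ has no cycle of length $1$, $3$, $4$ or $5$. Two cycles of odd length then occupy at least $14$ points, and the remaining points lie in $2$-cycles. As the number of cycles is odd, $g$ has type $(2,7,9)$. But then $g$ has an invariant $9$-set, a contradiction.
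\end{proof}

Let $g_{-1}$ be an $n$-cycle. For $i\in J$, let $g_i$ have type $(i,r_i,s_i)$, where the entry $i$ is omitted if $i=0$ and
\[
(r_i,s_i)=\begin{cases}(m+1,\ 2m-1-i)&\text{if } i\ne m/2-1,\\ (m+3,\ h-2)&\text{if } i=m/2-1.\end{cases}
\]
The second line serves only to avoid $s_i=h$. It does not occur for $n=18$, because then $m/2-1=2\notin J$; so whenever it occurs we have $h\ge m+4$. Hence in every case
\begin{equation}\label{eq:rs}
r_i\text{ is odd},\qquad m<r_i<h,\qquad s_i\ge m,\qquad s_i\ne h .
\end{equation}
Since $g_i$ has at most three cycles, each of its proper nonempty invariant sets is the set of points of one cycle or the complement of such a set. Its nonempty invariant sets of size at most $h$ are therefore
\begin{equation}\label{eq:inv}
\text{one of size $i$ (if $i\ne0$), \ one of size $r_i$, \ and one of size $\min\{s_i,\,r_i+i\}$.}
\end{equation}
For $i=0$ the last two sets coincide. By \eqref{eq:rs}, the last two sizes are at least $m$ and less than $h$.

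\begin{lem}\label{lem:test}
For each $i\in I$, the permutation $g_i$ lies in a member of $\cM_i$ and in no other member of $\cC$.
\end{lem}

\begin{proof}
The $n$-cycle $g_{-1}$ is odd and transitive, and the only bisection it preserves is formed by the orbits of its square. Let $i\in J$. Then $g_i$ preserves no bisection, since $r_i$ is odd and there is no invariant $h$-set. By \eqref{eq:inv}, $g_0$ has no nonempty invariant set of size less than $m$, while for $i\ne0$ there is exactly one, of size $i$. Finally, $g_i$ is even precisely when $i=0$.
\end{proof}

\section{Subgroups outside the cover}\label{sect:out}

It remains to verify the hypothesis of Lemma \ref{lem:crit}. For $1\le i\le m$ we have $\binom n{i-1}/\binom ni=i/(3m-i+1)\le m/(2m+1)$, and so
\begin{equation}\label{eq:geom}
\binom ni\le q^{\,m-i}\binom nm\quad\text{for }0\le i\le m,\qquad\text{where } q=\frac m{2m+1}<\frac12 .
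\end{equation}

\begin{lem}\label{lem:intrans}
If $M\notin\cC$ is an intransitive maximal subgroup of $S_n$, then $d(M)<1$.
\end{lem}

\begin{proof}
Let $M$ be the stabilizer of a $j$-set, where $j<h$. In Lemma \ref{lem:d}(a) we have $N=\binom nj$, and $f_i$ is the number of $j$-sets invariant under $g_i$. In particular $f_{-1}=0$. If $j<m$, then $n=18$ and $j=2$, and every $f_i$ is $0$ by \eqref{eq:inv}. So let $j\ge m$. Summing the geometric series in \eqref{eq:geom} gives
\[
\Sigma:=\sum_{i\in J}\binom ni<\frac q{1-q}\binom nm=\frac m{m+1}\binom nm=\frac12\binom n{m+1}.
\]
If $j=m$, then $f_i\le1$ by \eqref{eq:inv}, because $r_i>m$. Hence $d(M)\le\Sigma/\binom nm<1$. If $j>m$, then $f_i\le2$ and $N\ge\binom n{m+1}$, so $d(M)\le2\Sigma/\binom n{m+1}<1$.
\end{proof}

\begin{lem}\label{lem:trans}
If $M\notin\cC$ is a transitive maximal subgroup of $S_n$, then $d(M)<1$.
\end{lem}

\begin{proof}
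Write $z_i=|C_{S_n}(g_i)|$. By Lemma \ref{lem:num}, $|\cM_{-1}|\,z_{-1}=h\binom nh<T$. Now let $i\in J$. Then $z_i$ is the product of the cycle lengths of $g_i$, doubled if $r_i=s_i$. This product is at most $m^3$: for $i\ne0$ by the inequality of arithmetic and geometric means, and for $i=0$ because $r_0s_0\le h^2\le m^3$. If $r_i=s_i$, then $i$ is even, and so $i\le m-2$. In either case, \eqref{eq:geom} and Lemma \ref{lem:num} give
\[
|\cM_i|\,z_i\le2^{\,i-m}\binom nm z_i\le\frac12m^3\binom nm<T .
\]
Lemmas \ref{lem:d}(b) and \ref{lem:index} now show that $d(M)<T/|S_n:M|<1$, unless $n=18$ and $M$ is primitive.

In that remaining case, $|M|\le18!/9!$ by Theorem \ref{thm:bochert}. The $g_i$ with $i\in J$ have types $(7,11)$, $(1,7,10)$, $(3,7,8)$, $(4,7,7)$ and $(5,7,6)$, so each has a power that is a $4$-cycle or a $7$-cycle. If $M$ contained such a cycle, it would be $12$-transitive by Theorem \ref{thm:jordan}, and its order would be at least $18!/6!$. So the only elements of positive weight in $M$ are $18$-cycles. Being odd, they make up at most half of $M$, and therefore
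\[
d(M)\le\frac{\frac12\binom{18}9}{17!}\cdot\frac{18!}{2\cdot9!}=\frac{24310}{40320}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:cover} and \ref{lem:test}, $\cC$ is a cover with test elements $g_i$. By Lemmas \ref{lem:intrans} and \ref{lem:trans}, every maximal subgroup outside $\cC$ has weight less than $1$. Lemma \ref{lem:crit} gives $\sigma(S_n)=|\cC|$ together with the uniqueness statement. For $n=18$, this number is $24310+1+18+816+3060+8568=36773$.
\end{proof}

\end{document}
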